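\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\pmt}[1]{{\begin{pmatrix} #1 \end{pmatrix}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Cuspidal edges with bounded mean curvature]{Cuspidal edges with bounded mean curvature in the Lorentz-Minkowski $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

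\begin{abstract}
Fukui, Kinoshita, Pei, Umehara and Yu showed that a cuspidal edge in the Lorentz-Minkowski $3$-space can have bounded mean curvature only along a light-like curve, and they analyzed such edges of constant order two or four. We characterize cuspidal edges with bounded mean curvature with no assumption on the order. Their singular points are either all time-like or all light-like, and in the second case we give a representation formula. Every order other than three occurs, even with zero mean curvature. A light-like curve crosses the edge at each point of order at least five, and it is a straight line unless the order is five. We describe the curvatures at these points, and extend the characterization to all non-degenerate singular points of wave fronts. We also show that umbilical points can accumulate at a cuspidal edge singular point, though never when the mean curvature is bounded.
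\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

Let $\Lo^3$ be the Lorentz-Minkowski $3$-space. We work with {\it null coordinates} $(x,y,z)$, that is, affine coordinates in which the metric is $2\,dx\,dz+dy^2$. All maps are of class $C^\infty$. For a map $f$ from a domain of $\R^2$ into $\Lo^3$, we write $\Sigma_f$ for the singular set, $g_f$ for the first fundamental form and $\Delta$ for the determinant of $g_f$. The mean curvature $H$, the mean curvature vector $\mb H$ and the Gaussian curvature $K$ are defined where $\Delta\ne0$. Statements about their boundedness refer to that set.

\begin{Definition}
A singular point is a {\it cuspidal edge}, a {\it cuspidal cross cap} or a {\it swallowtail} if the germ of $f$ there is right-left equivalent to
$$
(s,t^2,t^3),\qquad (s,t^2,st^3),\qquad (s,4t^3+2st,3t^4+st^2),
$$
respectively. Following \cite{FKPUY}, a map $f(s,t)$ with $\Sigma_f=I\times\{0\}$, where $I$ is an open interval, is a {\it generalized cuspidal edge along} $\Gamma(s):=f(s,0)$ if $f_t(s,0)=\mb 0$ and $\Gamma'(s)$, $f_{tt}(s,0)$ are linearly independent for all $s\in I$. A regular curve is of {\it type $L$} if its velocity is always light-like.
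\end{Definition}

A point is called space-like, time-like or light-like according to the causal type of its (limiting) tangent plane. The {\it order} $i_p$ of a singular point $p$ is the lowest degree occurring in the Taylor series of $\Delta$ at $p$, and $i_p=\infty$ if this series is zero. In \cite{FKPUY} the order is measured along the $t$-curve through $p$; see Remark~\ref{rmk:order} for the agreement of the two notions.

Fukui, Kinoshita, Pei, Umehara and Yu \cite{FKPUY} asked when a cuspidal edge has bounded mean curvature, and obtained the following answers.
\begin{itemize}
\item If $H$ is bounded, then $\Gamma$ is of type $L$ (\cite[Corollary B]{FKPUY}).
\item If $\Gamma$ is of type $L$, $\Gamma''\ne\mb 0$ and all singular points have order two, then $H$ is bounded (\cite[Theorem D]{FKPUY}).
\item If $\Gamma$ is of type $L$ and all singular points have order four, then boundedness is equivalent to one identity along $\Gamma$ (\cite[Theorem G]{FKPUY}).
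\end{itemize}
This leaves open the points of order five or more, and the edges along which the order varies. We settle both cases with the help of the following coordinates.

\begin{Definition}
A coordinate system $(u,v)$ centered at $p$ is {\it adapted} if, for suitable null coordinates on $\Lo^3$ and some smooth function $\beta$,
\begin{equation}\label{eq:adapted}
f=(u,y,z),\qquad g_f=\lambda^2(\beta\,du^2+dv^2)\qquad(\lambda:=y_v).
\end{equation}
\end{Definition}

When regular points are dense, \eqref{eq:adapted} is equivalent to the representation formula
\begin{gather}
\label{eq:rep}
f=\left(u,\ y,\ \int\Big(\frac{\beta y_v^2-y_u^2}{2}\,du-y_uy_v\,dv\Big)\right),\\
\label{eq:pde}
y_{uu}+\beta y_{vv}+\tfrac12\beta_vy_v=0
\end{gather}
(see Section 4). Our main result is as follows.

\medskip\noindent
{\bf Theorem A.}
{\it Let $f$ be a generalized cuspidal edge along $\Gamma$ whose singular points are all cuspidal edges or cuspidal cross caps. Then $H$ is bounded near every singular point if and only if $\Gamma$ is of type $L$ and one of the following holds:
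\begin{enumerate}
\item[(T)] All singular points are time-like, and hence of order two.
\item[(L)] All singular points are light-like, and each of them has an adapted coordinate system in which, for some constant $C$,
\begin{equation}\label{eq:ineq}
|\beta_u|\le C|\lambda|\,|\beta|^{3/2}.
\end{equation}
\end{enumerate}
At a point of finite order $m+4$, the condition \eqref{eq:ineq} is equivalent to
\begin{equation}\label{eq:div}
\beta_u=\lambda\,v^{\lceil 3m/2\rceil}\phi\quad\text{for some smooth function }\phi.
\end{equation}}

In particular, time-like and light-like singular points never occur on the same edge. This can fail for other generalized cuspidal edges (Example~\ref{ex:sharp}). Once adapted coordinates are available, \eqref{eq:ineq} is a direct translation of the bound on $H$. The substance of the theorem is that such coordinates must exist, and that in them the bound can be integrated. For $m=0$, \eqref{eq:div} says that $\beta_u=0$ on $\Sigma_f$, which is the case treated in \cite[Theorem G (b)]{FKPUY}.

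The next theorem describes the case (L). It needs no hypothesis on the type of the singular points.

\medskip\noindent
{\bf Theorem B.}
{\it Let $f$ be a generalized cuspidal edge along a curve of type $L$ whose singular points are all light-like, and let $p\in\Sigma_f$. Then $m:=i_p-4\ge0$, and adapted coordinates exist at $p$. The function $H$ is bounded near $p$ if and only if \eqref{eq:ineq} holds, and for $m<\infty$ this is equivalent to \eqref{eq:div}. If $H$ is bounded, the following hold near $p$:
\begin{enumerate}
\item The sign of $\beta(u,v)$ does not depend on $u$. If $m<\infty$, then $\Delta$ is $\lambda^4v^m$ times a nowhere vanishing function, and $\inner{\mb H}{\mb H}$ extends smoothly. If $m$ is odd, the extension vanishes on $\{v=0\}$.
\item If $m\ge1$, then $u\mapsto f(u,0)$ is a curve of type $L$ consisting of light-like points. It is a line segment if and only if $m\ge2$.
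\item If $p$ is a cuspidal edge, the $u$-curves are transversal to $\Sigma_f$, so the causal type does not change on crossing $\Sigma_f$ along them. If moreover $m<\infty$, all other singular points near $p$ have order four.
\end{enumerate}}

\medskip
Thus a cuspidal edge of constant finite order can have bounded mean curvature only if that order is two or four. On the other hand, every order $m+4$ is attained at a point of a zero mean curvature cuspidal edge. In fact, Proposition~\ref{prop:CK} produces all real analytic examples of finite order $m+4$ from free data.

For order four, the Gaussian curvature and the quasi-umbilical points (those where the shape operator has a double eigenvalue but is not scalar) are studied in \cite[Theorem G]{FKPUY}, which extends work of Akamine \cite{A1}. For higher orders we obtain the following.

\medskip\noindent
{\bf Theorem C.}
{\it Let $p$ be a cuspidal edge singular point with $i_p\ge5$ near which $H$ is bounded. Then $K\to+\infty$ as $p$ is approached through space-like points, and the following hold:
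\begin{enumerate}
\item If $i_p=5$, the quasi-umbilical points near $p$ form, together with $p$, a regular curve. Moreover, $K$ takes both signs on the time-like part of each neighborhood of $p$.
\item Suppose that $p$ is not in the closure of the set of singular points of order five, as is the case if $6\le i_p<\infty$. Then $K\to-\infty$ as $p$ is approached through time-like points. Near $p$ the principal curvatures are real and of opposite signs, and both diverge at $p$.
\end{enumerate}
In particular, quasi-umbilical points accumulate at $p$ if and only if $p$ lies in that closure.}

\medskip
Umbilical points cannot accumulate at a cuspidal edge singular point of order at most three, nor on an edge of constant order four along a curve of type $L$ (\cite[Proposition E and Theorem G (c)]{FKPUY}). Whether they can ever accumulate was left open there. We show that they can, and that both results are sharp.

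\medskip\noindent
{\bf Proposition D.}
{\it There are real analytic cuspidal edges along curves of type $L$ on which a curve of umbilical points tends to a singular point $p$. One can take $i_p=4$. One can also take $i_p=5$ with all other singular points of order four. On the other hand, umbilical points never accumulate at a corank one singular point of a wave front near which $H$ is bounded.}

\medskip
Finally, we pass from cuspidal edges to wave fronts. Exactly one new type of point appears, the case (S) below. It is realized in Example~\ref{ex:sw}.

\medskip\noindent
{\bf Theorem E.}
{\it Let $p$ be a corank one singular point of a wave front $f$ whose regular points are dense. If $H$ is bounded near $p$, then exactly one of the following holds:
\begin{enumerate}
\item[(T)] $p$ is time-like.
\item[(S)] $p$ is a light-like swallowtail of order three.
\item[(L)] A curve $\{\ell=0\}$ $(d\ell\ne0)$ of light-like singular points passes through $p$, and $\ell^{-2}g_f$ is smooth. If $p$ is degenerate, $f$ is time-like off this curve.
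\end{enumerate}
If $p$ is non-degenerate, then $H$ is bounded near $p$ if and only if
\begin{itemize}
\item $i_p=2$ and the image of $df$ is light-like at all singular points near $p$, or
\item $i_p=3$ and $\mb H$ extends smoothly to a neighborhood of $p$, or
\item $i_p\ge4$ and there are adapted coordinates satisfying \eqref{eq:ineq}.
\end{itemize}
In the last case, the conclusions of Theorems {\rm B} and {\rm C} hold, including those stated for cuspidal edges.}

\medskip
Some of these results have predecessors for immersions. Assertion (2) of Theorem~B is a counterpart at singular points of the line theorem of Klyachin \cite{Kl} and Umehara and Yamada \cite{UY} (cf.\ Remark~\ref{rmk:line}). The last part of (1) is a counterpart of a theorem of Honda, Koiso, Kokubu, Umehara and Yamada \cite{HKKUY}, and rests on the same parity argument. Zero mean curvature immersions changing type across a light-like line were constructed in \cite{F1}. For $\beta=-1$, adapted coordinates are the light-cone gauge of string theory \cite{GGRT}.

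We do not treat every singular point. On a generalized cuspidal edge, light-like points other than cuspidal edges and cuspidal cross caps are covered only under the hypothesis of Theorem~B. On a wave front, we obtain only necessary conditions at degenerate points of corank one, and we do not consider corank two.

Section 1 recalls the criteria for singular points. In Section 2 we compute the shape operator in a normal form that is valid for all causal types. Section 3 contains the main step, which shows that light-like singular points propagate along the singular set. Theorems A, B and E are proved in Section 4, and Theorem~C and Proposition~D in Section 5. The appendix supplies an interpolation lemma.

\section{Preliminaries}

A map $f$ is a {\it frontal} if it has a nowhere vanishing normal vector field $\nu$, and a {\it wave front} if moreover $(f,[\nu])$ is an immersion into $\Lo^3\times P(\R^3)$. A point is space-like, time-like or light-like when $\nu$ is time-like, space-like or light-like there, respectively. We always assume that regular points are dense.

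Give $\R^3$ any Euclidean metric, and let $\mb n$ be a nowhere vanishing Euclidean normal field of $f$. An {\it area density} is a nowhere vanishing multiple $\lambda$ of $\det(f_s,f_t,\mb n)$. Its zero set is $\Sigma_f$. A singular point is {\it non-degenerate} if $d\lambda\ne0$ there; such a point has corank one.

\begin{Fact}[\cite{KRSUY,SUY,FSUY}]\label{fact}
Let $p$ be a non-degenerate singular point of a frontal $f$, and $\eta$ a vector field spanning $\ker df$ along $\Sigma_f$.
\begin{enumerate}
\item $p$ is a cuspidal edge if and only if $f$ is a wave front at $p$ and $\eta\lambda(p)\ne0$.
\item $p$ is a swallowtail if and only if $f$ is a wave front at $p$, $\eta\lambda(p)=0$ and $\eta\eta\lambda(p)\ne0$.
\item $p$ is a cuspidal cross cap if and only if $\eta\lambda(p)\ne0$ and the function $\det(\Gamma',\mb n,d\mb n(\eta))$ on $\Sigma_f$ has a simple zero at $p$. Here $\Gamma$ is $f$ composed with a regular parametrization of $\Sigma_f$.
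\end{enumerate}
\end{Fact}

For a generalized cuspidal edge, $f_t=t\mb w$ with $\mb w$ linearly independent of $f_s$ near $\Sigma_f$. So it is a frontal with area density $t$, and $\eta\lambda\ne0$ on $\Sigma_f$.

The symbol $O(\cdot)$ refers to a neighborhood of the point under consideration. We often use the following consequence of Taylor's formula: if $d\ell\ne0$, $a\ge0$ and a smooth function $h$ is $O(|\ell|^a)$, then $h$ is $\ell^{\lceil a\rceil}$ times a smooth function.

\section{General calculations}

\subsection{A normal form}
Let $f$ be a frontal with $df_p\ne0$. The light cone is not contained in a union of two planes, so there is a light-like vector $\mb e$ that is orthogonal neither to $\nu(p)$ nor to the image of $df_p$. Take null coordinates with origin $f(p)$ and $\partial_z=\mb e$, so that $dx=\inner{\mb e}{\cdot}$. Then $s:=x\circ f$ is part of a coordinate system $(s,t)$ centered at $p$, and the first component of $\nu$ does not vanish. After rescaling $\nu$, we can write
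\begin{equation}\label{eq:normal}
f=(s,y,z),\qquad \nu=\Big(1,\,-q,\,-\frac{B+q^2}{2}\Big)
\end{equation}
with smooth functions $q$ and $B$. Since $\inner\nu\nu=-B$, the sign of $B$ gives the causal type, positive values being space-like. We set
$$
\lambda:=y_t,\qquad r:=y_s+q,\qquad \theta:=dy+q\,ds=r\,ds+\lambda\,dt.
$$
The relation $\inner\nu{df}=0$ reads $dz=\frac12(B+q^2)\,ds+q\,dy$. Hence
\begin{equation}\label{eq:I}
g_f=B\,ds^2+\theta^2,\qquad \Delta=\lambda^2B,\qquad E:=\inner{f_s}{f_s}=B+r^2.
\end{equation}
From $d(dz)=0$ we get $\frac12dB\wedge ds+dq\wedge\theta=0$, that is,
\begin{equation}\label{eq:Bt}
B_t=2(\lambda q_s-rq_t).
\end{equation}

Since $f_t=\lambda(0,1,q)$, the function $\lambda$ is an area density. On $\Sigma_f$, the kernel of $df$ is spanned by $\partial_t$ and its image by $f_s$. By \eqref{eq:Bt}, $f$ is a wave front at a singular point if and only if $q_t\ne0$ there.

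\subsection{The shape operator}
The second fundamental form with respect to $\nu$ is
$$
-\inner{d\nu}{df}=\tfrac12\,dB\,ds+dq\,\theta .
$$
On the regular set, the frame dual to $(ds,\theta)$ is $X:=\partial_s-(r/\lambda)\partial_t$, $Y:=\lambda^{-1}\partial_t$. In this frame $g_f=\operatorname{diag}(B,1)$, and \eqref{eq:Bt} says that $YB=2Xq$. So the shape operator is $\hat W/\sqrt{|B|}$, where
\begin{equation}\label{eq:W}
\hat W:=\pmt{XB/(2B)&Xq/B\\ Xq&Yq}.
\end{equation}
Its trace is $\operatorname{trace}\hat W=A/(2\lambda B)$, with the smooth function
\begin{equation}\label{eq:A}
A:=\lambda B_s-rB_t+2q_tB=\lambda(B_s-2rq_s)+2q_tE.
\end{equation}
Therefore
\begin{equation}\label{eq:HK}
|H|=\frac{|A|}{4|\lambda||B|^{3/2}},\qquad
\mb H=-\frac{A}{4\lambda B^2}\,\nu,\qquad
K=-\frac{\det\hat W}{B}.
\end{equation}

\begin{Lemma}\label{lem:bdd}
The function $H$ is bounded near $p$ if and only if
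\begin{equation}\label{eq:main}
A=O(|\lambda||B|^{3/2}).
\end{equation}
In that case $q_tE=0$ on $\Sigma_f$ near $p$. The converse holds if $p$ is a non-degenerate singular point that is not light-like.
\end{Lemma}

\begin{proof}
By \eqref{eq:HK}, boundedness means that \eqref{eq:main} holds on $\{\lambda B\ne0\}$, and hence on its closure. Outside this closure $B$ vanishes identically, because regular points are dense, and so $A=0$ there. This proves the first assertion.

By \eqref{eq:A}, $A=2q_tE$ on $\Sigma_f$, which gives the second. If $d\lambda\ne0$ and $A=0$ on $\Sigma_f$, then $A=O(|\lambda|)$. This is \eqref{eq:main} when $B(p)\ne0$.
\end{proof}

The necessary condition $q_tE=0$ is essentially \cite[Corollary B]{FKPUY}. A similar expression appears in Xu and Chen \cite{XC}.

\section{The case that the singular point is light-like}

\subsection{Cuspidal edges and cuspidal cross caps}

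\begin{Proposition}\label{prop:ce}
Let $p$ be a light-like cuspidal edge or cuspidal cross cap singular point of a generalized cuspidal edge along $\Gamma$. If $H$ is bounded near $p$, then near $p$ the curve $\Gamma$ is of type $L$ and all singular points are light-like.
\end{Proposition}

\begin{proof}
We use \eqref{eq:normal}. Since $\lambda_t(p)\ne0$, we can choose $t$ so that $y=y(s,0)+t^2/2$, after replacing $y$ by $-y$ if necessary. Then $\lambda=t$ and $r_t=q_t$. Set
$$
\mu(s):=q_t(s,0),\qquad r_0(s):=r(s,0).
$$
The field $\mb n:=(-(B+q^2)/2,-q,1)$ is a Euclidean normal. On $\Sigma_f$ we have $\mb n_t=\mu\,(r-q,-1,0)$ by \eqref{eq:Bt}. The vectors $\mb n$ and $(r-q,-1,0)$ are linearly independent, and both are perpendicular to $f_s$ in the Euclidean sense. So $\det(f_s,\mb n,\mb n_t)$ is a nowhere vanishing multiple of $\mu$. By Fact~\ref{fact}, our hypothesis means that $\mu(0)\ne0$, or that $\mu(0)=0$ and $\mu'(0)\ne0$.

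In both cases $\mu(s)\ne0$ for small $s\ne0$, so Lemma~\ref{lem:bdd} gives $E(s,0)=0$. Thus $\Gamma$ is of type $L$, $B(s,0)=-r_0^2$ and $r_0(0)=0$. We must show that $r_0$ vanishes near $0$.

By \eqref{eq:I} and \eqref{eq:Bt}, $E_t=2tq_s$. Hence
\begin{equation}\label{eq:E}
E=q_s(s,0)\,t^2+t^3\cdot(\text{smooth function}).
\end{equation}
With $\delta:=|r_0(s)|+|t|$ we obtain $B=E-r^2=O(\delta^2)$, and so $A=O(\delta^4)$ by \eqref{eq:main}. Lemma~\ref{lem:int} then gives $A_{tt}(s,0)=O(r_0^2)$.

On the other hand, \eqref{eq:A} can be written as
$$
A=t\big(E_s-2r(r_s+q_s)\big)+2q_tE,
$$
where $r=r_0+\mu t+O(t^2)$ and $r_s+q_s=r_0'+q_s(s,0)+2\mu't+O(t^2)$. By \eqref{eq:E}, the coefficient of $t^2$ in $A$ is $-2(\mu r_0'+2\mu'r_0)$. We conclude that
\begin{equation}\label{eq:ode}
\mu r_0'+2\mu'r_0=O(r_0^2).
\end{equation}

If $\mu(0)\ne0$, then $r_0'=O(|r_0|)$, and $r_0$ vanishes by Gronwall's inequality. If $\mu$ has a simple zero, then for small $s\ne0$
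$$
s\,(r_0^2)'=-\frac{2s\,r_0^2}{\mu}\big(2\mu'+O(|r_0|)\big)\le0,
$$
because $s\mu'/\mu\to1$ and $r_0\to0$. Hence $r_0(s)^2\le r_0(0)^2=0$.
\end{proof}

\subsection{Wave fronts}

\begin{Proposition}\label{prop:front}
Let $p$ be a light-like corank one singular point of a wave front near which $H$ is bounded. Then, in the notation of Section {\rm 2}, one of the following holds:
\begin{enumerate}
\item $p$ is a swallowtail and $dB_p\ne0$.
\item There is a function $\ell$ with $\ell(p)=0$ and $d\ell_p\ne0$ such that $\lambda/\ell$, $r/\ell$ and $B/\ell^2$ are smooth. If $d\lambda_p\ne0$, we can take $\ell=\lambda$. If $d\lambda_p=0$, then $B/\ell^2$ is negative at $p$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Since $q_t(p)\ne0$, we can take $t=q-q(p)$. Then
\begin{equation}\label{eq:Leg}
B_t=-2r,\qquad r_t=1+\lambda_s,\qquad A=\lambda B_s+2r^2+2B.
\end{equation}
Setting $J:=\lambda_sr_t-\lambda_tr_s$ and differentiating, we obtain
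\begin{align}
\label{eq:As} A_s&=(\lambda_s+2)B_s+\lambda B_{ss}+4rr_s,\\
\label{eq:At} A_t&=\lambda_tB_s-2\lambda r_s+4r\lambda_s,\\
\label{eq:Att} A_{tt}&=\lambda_{tt}B_s+4J-2\lambda r_{st}+4r\lambda_{st}.
\end{align}
By Lemma~\ref{lem:bdd}, $E(p)=0$, so $r(p)=0$. Thus the Lipschitz function $\delta:=|\lambda|+|r|$ vanishes at $p$. Since $A=O(|\lambda|)$, the last equation of \eqref{eq:Leg} gives $B=O(\delta)$. Then \eqref{eq:main} gives $A=O(\delta^{5/2})$. In particular, the $2$-jet of $A$ vanishes at $p$.

Suppose first that $\lambda_s=-2$ and $\lambda_t=0$ at $p$. Then $r_t(p)=-1$ and $J(p)=2$, so \eqref{eq:Att} yields $\lambda_{tt}(p)B_s(p)=-8$. By Fact~\ref{fact}, (1) holds.

Suppose next that $(\lambda_s+2,\lambda_t)\ne(0,0)$ at $p$. Since $A=O(\delta^2)$, Lemma~\ref{lem:int} shows that $A_s$ and $A_t$ are $O(\delta)$. By \eqref{eq:As} or \eqref{eq:At}, we get $B_s=O(\delta)$. Now \eqref{eq:Leg} gives $B=O(\delta^2)$, and \eqref{eq:main} improves to $A=O(\delta^4)$. Using Lemma~\ref{lem:int} again, we have $A_{tt}=O(\delta^2)$. So \eqref{eq:Att} implies
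\begin{equation}\label{eq:J}
J=O(|\lambda|+|r|).
\end{equation}

If $d\lambda_p\ne0$, put $\ell:=\lambda$. Along the integral curve of $\lambda_s\partial_t-\lambda_t\partial_s$ through $p$, we have $\lambda=0$ and $r'=J=O(|r|)$. Hence $r=0$ on this curve.

If $d\lambda_p=0$, then $r_t(p)=1$, and we put $\ell:=r$. Along the integral curve of $r_t\partial_s-r_s\partial_t$ through $p$, we have $r=0$ and $\lambda'=J=O(|\lambda|)$. Hence $\lambda=0$ on this curve.

In both cases $\lambda$ and $r$ are divisible by $\ell$, and so $B=O(\delta^2)=O(\ell^2)$. In the second case $B_{tt}(p)=-2r_t(p)=-2$, so that $B/\ell^2=-1$ at $p$. This proves (2).
\end{proof}

\section{Proof of Theorems A, B and E}

\subsection{Adapted coordinates}

\begin{Lemma}\label{lem:adapted}
If $r=\lambda\rho$ and $B=\lambda^2b$ near $p$ with smooth functions $\rho$ and $b$, then adapted coordinates exist at $p$.
\end{Lemma}

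\begin{proof}
Let $u:=s$, and let $v$ be the solution of $v_s=\rho v_t$ with $v(0,t)=t$. Then $dv=v_t(\rho\,ds+dt)$, so $\theta=(\lambda/v_t)\,dv$. Comparing this with $\theta=dy+q\,du$, we find $y_v=\lambda/v_t$. By \eqref{eq:I}, the condition \eqref{eq:adapted} holds with $\beta=b\,v_t^2$.
\end{proof}

Let $(u,v)$ be any adapted coordinate system. The condition \eqref{eq:adapted} means that
$$
2z_u+y_u^2=\beta y_v^2,\qquad z_v+y_uy_v=0,
$$
which is \eqref{eq:rep}. The form integrated in \eqref{eq:rep} is closed if and only if $y_v$ times the left-hand side of \eqref{eq:pde} vanishes. As regular points are dense, this is equivalent to \eqref{eq:pde}.

Section 2 now applies with $(s,t)=(u,v)$, $q=-y_u$, $r=0$ and $B=\lambda^2\beta$. We obtain
\begin{gather}
\label{eq:sys}
\lambda_u=-q_v,\qquad q_u=\beta\lambda_v+\tfrac12\lambda\beta_v,\\
\label{eq:Aad}
\Delta=\lambda^4\beta,\qquad A=\lambda^3\beta_u,\qquad
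\inner{\mb H}{\mb H}=-\frac{\beta_u^2}{16\lambda^2\beta^3}.
\end{gather}

\begin{Proposition}\label{prop:str}
Let $p$ be a non-degenerate singular point of a frontal having adapted coordinates at $p$. Then $m:=i_p-4\ge0$, and $H$ is bounded near $p$ if and only if \eqref{eq:ineq} holds. For $m<\infty$, this is equivalent to \eqref{eq:div}. If $H$ is bounded, then {\rm (1)} and {\rm (2)} of Theorem~{\rm B} hold, and so do the conclusions of {\rm (3)} if $f$ is a wave front at $p$.
\end{Proposition}

\begin{proof}
By \eqref{eq:Aad}, $m$ is the lowest degree in the Taylor series of $\beta$ at $p$, and \eqref{eq:main} is equivalent to \eqref{eq:ineq}.

Assume \eqref{eq:ineq}. Then $|\beta_u|\le C_1|\beta|$ on a rectangle centered at $p$. By Gronwall's inequality, the sign of $\beta(u,v)\in\R$ (positive, zero or negative) does not depend on $u$, and
\begin{equation}\label{eq:comp}
e^{-C_1|u|}|\beta(0,v)|\le|\beta(u,v)|\le e^{C_1|u|}|\beta(0,v)|.
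\end{equation}
In particular $\beta(0,v)$ vanishes to order exactly $m$. Let $m<\infty$ and $n:=\lceil3m/2\rceil$. By \eqref{eq:ineq} and \eqref{eq:comp}, the quotient $\beta_u/\lambda$ is smooth and is $O(|v|^{3m/2})$. This gives \eqref{eq:div}.

Conversely, \eqref{eq:div} implies
$$
\beta=\beta(0,v)+v^n\int_0^u\lambda\phi\,du .
$$
The integral vanishes at $p$, and $n\ge m$. So $\beta(0,v)$ vanishes to order exactly $m$, and $\beta$ is $v^m$ times a nowhere vanishing function. Then \eqref{eq:ineq} follows from $n\ge3m/2$. Moreover,
$$
\inner{\mb H}{\mb H}=-\frac{v^{2n}\phi^2}{16\beta^3}
$$
is smooth, and it is divisible by $v$ when $m$ is odd. This proves the equivalence and (1).

Let $m\ge1$. Then $\beta(u,0)=0$, so along $\{v=0\}$ we have
$$
f_u=(1,-q,-q^2/2),\qquad f_{uu}=q_u\,(0,-1,-q),\qquad q_u=\tfrac12\lambda\beta_v .
$$
Thus $f(u,0)$ is of type $L$, and it is a line segment if and only if $\lambda\beta_v$ vanishes along $\{v=0\}$. If $m\ge2$, then $\beta_v(u,0)=0$ by \eqref{eq:comp}. If $m=1$, then $\beta_v(p)\ne0$, and it suffices to show that $\lambda(u,0)$ does not vanish identically. If it did, then $\lambda_v(p)\ne0$, and \eqref{eq:sys} would give $\lambda_{uu}=-q_{uv}=-\frac32\beta_v\lambda_v\ne0$ at $p$, a contradiction. This proves (2).

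If $f$ is a wave front at $p$, then $\lambda_u(p)=-q_v(p)\ne0$. So $\Sigma_f$ is a graph over the $v$-axis, and (3) follows from (1).
\end{proof}

\begin{proof}[Proof of Theorem B]
On $\Sigma_f$ we have $E=B=0$, and hence $r=0$ by \eqref{eq:I}. Then \eqref{eq:Bt} gives $B_t=0$ on $\Sigma_f$. Since $\partial_t$ is transversal to $\Sigma_f$, the function $B$ is divisible by $\lambda^2$, and $r$ is divisible by $\lambda$. Now apply Lemma~\ref{lem:adapted} and Proposition~\ref{prop:str}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $H$ is bounded near every singular point. By Fact~\ref{fact}, $f$ is a wave front on a dense subset of $\Sigma_f$. So $\Gamma$ is of type $L$ by Lemma~\ref{lem:bdd}, and $B=-r^2\le0$ on $\Sigma_f$. Hence each singular point is time-like or light-like. The time-like ones form an open subset of $\Sigma_f$, and so do the light-like ones by Proposition~\ref{prop:ce}. As $\Sigma_f$ is connected, only one kind occurs. In the light-like case, Theorem~B gives (L).

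Conversely, $H$ is bounded in the case (T) by Lemma~\ref{lem:bdd}, and in the case (L) by Proposition~\ref{prop:str}. The latter also gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem E]
Suppose that $H$ is bounded. Since $q_t\ne0$, Lemma~\ref{lem:bdd} gives $E=0$ on $\Sigma_f$, so $B(p)\le0$. If $B(p)<0$, we have (T). Otherwise, Proposition~\ref{prop:front} and \eqref{eq:I} give (S) or (L). These two cases exclude each other, because $i_p\ge4$ in the case (L).

Now let $p$ be non-degenerate, and recall that $\Delta=\lambda^2B$. If $i_p=2$, then $B(p)\ne0$ and Lemma~\ref{lem:bdd} applies. If $i_p=3$, then $B(p)=0$ and $dB_p\ne0$. In this case \eqref{eq:main} holds if and only if $A$ is divisible by $\lambda B^2$, that is, $\mb H$ is smooth by \eqref{eq:HK}.

If $i_p\ge4$ and $H$ is bounded, then $dB_p=0$. So Proposition~\ref{prop:front} and Lemma~\ref{lem:adapted} provide adapted coordinates. The remaining assertions follow from Proposition~\ref{prop:str} and from the proof of Theorem~C in Section 5, which uses only that proposition and the fact that $f$ is a wave front.
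\end{proof}

\begin{Remark}\label{rmk:order}
Suppose that $H$ is bounded in Theorem~B. Along any regular curve through $p$ tangent to $\ker df_p=\R\partial_v$, both $\lambda$ and $v$ vanish to first order. By \eqref{eq:Aad} and \eqref{eq:comp}, $\Delta$ vanishes along it to order $m+4$. So $i_p$ agrees with the order defined in \cite{FKPUY}. The same is clear in the case (T), and in Examples~\ref{ex:u4} and~\ref{ex:u5}.
\end{Remark}

\begin{Remark}\label{rmk:line}
At a regular point, the hypothesis of Lemma~\ref{lem:adapted} holds automatically, and the proofs of \eqref{eq:comp} and of the straightness in (2) are unchanged. So a smooth immersion into $\Lo^3$ with bounded mean curvature contains a light-like segment through each point where $\Delta=0$ and $d\Delta=0$. In \cite{UY} this is proved in all Lorentzian manifolds, but under regularity assumptions on the mean curvature.
\end{Remark}

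\subsection{Existence}

\begin{Proposition}\label{prop:CK}
Let $m\ge0$ be an integer. Let $y_0(v)$, $y_1(v)$, $\beta_0(v)$ and $\phi(u,v)$ be real analytic germs at the origin such that $y_0'(0)=0$, $y_0''(0)\,y_1'(0)\ne0$, and $\beta_0$ vanishes to order exactly $m$. Then \eqref{eq:pde} and \eqref{eq:div} have a unique real analytic solution $(y,\beta)$ with
$$
y(0,v)=y_0(v),\qquad y_u(0,v)=y_1(v),\qquad\beta(0,v)=\beta_0(v).
$$
The map \eqref{eq:rep} has a cuspidal edge singular point of order $m+4$ at the origin. Its mean curvature is bounded, and vanishes identically if $\phi=0$. Every real analytic germ of a cuspidal edge of order $m+4$ with bounded mean curvature arises in this way.
\end{Proposition}

\begin{proof}
The equations \eqref{eq:sys} and \eqref{eq:div} form a Cauchy-Kovalevskaya system for $(\lambda,q,\beta)$, with initial values $(y_0',-y_1,\beta_0)$ on $\{u=0\}$. The function $y$ is recovered from the closed form $dy=-q\,du+\lambda\,dv$. At the origin, $\lambda=0$, $\lambda_v\ne0$ and $q_v\ne0$, so the origin is a cuspidal edge by Fact~\ref{fact}. Its order and mean curvature are given by \eqref{eq:Aad} and Proposition~\ref{prop:str}.

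Conversely, a cuspidal edge singular point of order at least four is light-like, since $\Delta=\lambda^2B$. So Proposition~\ref{prop:ce} and Theorem~B apply. If $f$ is real analytic, then so are the coordinates of Lemma~\ref{lem:adapted} and the function $\phi$. The conditions on $y_0$ and $y_1$ follow from Fact~\ref{fact}.
\end{proof}

\begin{Example}
The following pairs solve \eqref{eq:pde} with $y_0=v^2/2$, $y_1=-v$ and $\beta_u=0$:
\begin{align*}
\beta&=v,& y&=\frac{v^2}{2}-uv-\frac{3u^2v}{4}+\frac{u^3}{12}+\frac{u^4}{32},\\
\beta&=v^2,& y&=\frac{v^2}{2}\cos2u-v\sin u .
\end{align*}
They give zero mean curvature cuspidal edges of order five and six at the origin. The first changes its causal type along a curve crossing the edge, and the second contains a light-like line. The pair $\beta=0$, $y=v^2/2-uv$ gives a light-like wave front, whose singular points have infinite order.
\end{Example}

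\section{Proof of Theorem C and Proposition D}

\begin{proof}[Proof of Theorem C]
By Proposition~\ref{prop:ce} and Theorem~B, there are adapted coordinates at $p$ satisfying \eqref{eq:ineq}. We have $\beta(p)=0$ and $\lambda_u(p)\ne0$. Where $\lambda\beta\ne0$, set $\sigma:=\lambda\beta_u/(4\beta)$, which tends to $0$ at $p$ by \eqref{eq:ineq}. Then \eqref{eq:W} becomes
$$
\lambda\hat W=\pmt{\lambda_u+2\sigma&q_u/(\lambda\beta)\\ \lambda q_u&-\lambda_u}.
$$
This matrix has trace $2\sigma$, determinant $-P/\beta$ and discriminant $4Q/\beta$, where
$$
P:=\beta\lambda_u(\lambda_u+2\sigma)+q_u^2,\qquad Q:=\beta(\lambda_u+\sigma)^2+q_u^2 .
$$
By \eqref{eq:HK}, $K=P/(\lambda^4\beta^2)$. Where $\beta>0$, we have $P\ge\beta\lambda_u(p)^2/2$ near $p$, and so $K\to+\infty$.

We prove (1). Here $\beta_v(p)\ne0$, and $\sigma$ is smooth by \eqref{eq:div}. Since $q_u(p)=0$ by \eqref{eq:sys}, both $P$ and $Q$ vanish at $p$, and
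$$
dP=dQ=\lambda_u^2\beta_v\,dv\ne0\quad\text{at }p.
$$
So their zero sets are regular curves tangent to the $u$-axis. Along either curve, the derivatives of $\lambda$ and $q_u$ at $p$ are $\lambda_u\ne0$ and $q_{uu}=\lambda_u\beta_v/2\ne0$. Hence, at the points of these curves other than $p$, we have $\lambda q_u\ne0$, which forces $\beta<0$. Such points are regular and time-like, and $\hat W$ is not scalar at them. Therefore $\{Q=0\}\setminus\{p\}$ is the set of quasi-umbilical points, and $K$ changes sign across $\{P=0\}\setminus\{p\}$.

We prove (2). The parenthetical case $6\le i_p<\infty$ satisfies the hypothesis by (3) of Theorem~B. If $\beta=0$ and $\beta_v\ne0$ at a point near $p$, then by \eqref{eq:comp} the same holds along its $u$-curve. This curve meets $\Sigma_f$ near $p$, at a point of order five. So our hypothesis implies that $\beta_v$ vanishes at all zeros of $\beta$ in some neighborhood of $p$.

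The usual proof of Glaeser's inequality now applies. Let $M>0$ be a bound for $|\beta_{vv}|$, and let $a$ be a point close to $p$ with $\beta_v(a)\ne0$. On the $v$-segment of half-length $|\beta_v(a)|/(2M)$ centered at $a$, we have $|\beta_v|\ge|\beta_v(a)|/2$. So $\beta$ has no zero on this segment, which implies $|\beta(a)|\ge\beta_v(a)^2/(4M)$.

By \eqref{eq:sys}, it follows that
$$
\frac{q_u^2}{|\beta|}\le2|\beta|\lambda_v^2+2M\lambda^2\longrightarrow0\quad\text{at }p.
$$
Hence $P/\beta\to\lambda_u(p)^2$, and $K\to-\infty$ where $\beta<0$. Moreover, the eigenvalues of $\lambda\hat W$ are real near $p$ and tend to $\pm\lambda_u(p)$. Up to a common sign, the principal curvatures are these eigenvalues divided by $\lambda^2\sqrt{|\beta|}$. This proves (2).

The last assertion follows from (2), and from (1) applied at each nearby point of order five.
\end{proof}

The following two examples are in the form \eqref{eq:normal} with $\lambda=t$, and have $q_t\ne0$ and $E=0$ on $\Sigma_f$. So they are cuspidal edges along curves of type $L$. We use the relations $q=z_t/y_t$ and $E=2z_s+y_s^2$.

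\begin{Example}\label{ex:u4}
For a constant $c\ne0,1$, let
$$
f(s,t):=\Big(s,\ \frac{t^2-s^2}{2},\ \frac{c\,st^2}{2}+\frac{t^3}{3}-\frac{s^3}{6}\Big).
$$
Then $q=t+cs$, $r=t+(c-1)s$, $E=ct^2$ and $\Delta=t^2(ct^2-r^2)$. So the origin has order four. On the line $s=t\ne0$ we have $r=ct$, and
$$
B=c(1-c)t^2,\qquad Xq=c-\frac rt=0,\qquad XB=B_s=2c(1-c)t,\qquad Yq=\frac1t .
$$
By \eqref{eq:W}, $\hat W$ is $1/t$ times the identity there. So all these points are umbilical. They are space-like if $0<c<1$, and time-like otherwise.
\end{Example}

\begin{Example}\label{ex:u5}
Let
$$
f(s,t):=\Big(s,\ \frac{t^2}{2}-\frac{e^{2s}}{4},\ \frac{t^3}{3}+\frac{t^4}{4}+\frac{e^{2s}t^2}{4}-\frac{e^{4s}}{32}\Big)\qquad(|t|<1/2).
$$
Then $q=t+t^2+e^{2s}/2$, $r=t+t^2$, $E=e^{2s}t^2$ and $\Delta=t^4\big(e^{2s}-(1+t)^2\big)$. The origin has order five, and all other singular points have order four. We have $Xq=e^{2s}-(1+t)(1+2t)$. On the curve $\{Xq=0\}$, which passes through the origin, we have for $t\ne0$
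$$
B=t^3(1+t),\qquad XB=B_s=2e^{2s}t^2,\qquad \frac{XB}{2B}=\frac{1+2t}{t}=Yq .
$$
So all these points are umbilical.
\end{Example}

\begin{proof}[Proof of Proposition D]
The first part is given by Examples~\ref{ex:u4} and~\ref{ex:u5}. For the last assertion, note that at an umbilical point $\hat W$ is $\pm H\sqrt{|B|}$ times the identity. So $|q_t|=|\lambda|\,|H|\sqrt{|B|}$ there, by \eqref{eq:W}. If $H$ is bounded, the right-hand side tends to $0$ at the singular point, whereas $q_t$ does not vanish there.
\end{proof}

We close with the two examples announced in the introduction.

\begin{Example}\label{ex:sharp}
The map
$$
f(s,t):=\Big(s,\ s^2+\frac{t^2}{2},\ \frac{s^2t^3}{3}-\frac{st^2}{2}-\frac{2s^3}{3}\Big)
$$
is a generalized cuspidal edge with $\lambda=t$, $q=s^2t-s$, $r=s+s^2t$ and $E=\frac43st^3-t^2$. Hence
$$
B=-(s^2+t^2)+O\big((s^2+t^2)^2\big),\qquad
A=t\Big(\frac43t^3-10s^2t-\frac{16}3s^3t^2\Big).
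$$
So \eqref{eq:main} holds, and $H$ is bounded near the origin. The origin is light-like, while all other singular points are time-like cuspidal edges. Here $\mu(s)=s^2$. Thus Proposition~\ref{prop:ce} and Theorem~A fail as soon as $\mu$ is allowed to have a double zero.
\end{Example}

\begin{Example}\label{ex:sw}
For the map
$$
f(s,t):=\Big(s,\ \frac{2t^3}{3}-2st,\ \frac{t^4}{2}-st^2-\frac{s^2}{2}\Big),
$$
we have $\lambda=2(t^2-s)$, $q=t$, $r=-t$ and $B=t^2-2s$. By \eqref{eq:Leg}, $A=0$. So $f$ is a zero mean curvature wave front, and the origin is a swallowtail of type (S). It comes from the construction of surfaces of mixed type from a light-like curve (see \cite{F2}), applied to a curve with a cusp.

The other singular points are time-like cuspidal edges along $\Gamma=(t^2,-4t^3/3,-t^4)$, and $\Gamma'$, $\Gamma''$ are linearly independent for $t\ne0$. This gives a zero mean curvature example of the kind asked for after \cite[Theorem D]{FKPUY}. Time-like minimal surfaces generated by singular light-like curves, as here, have been studied by Akamine \cite{A2}.
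\end{Example}

\appendix
\section{An interpolation lemma}

The following estimate is of a standard type. We include the proof for completeness.

\begin{Lemma}\label{lem:int}
Let $\delta\ge0$ be a Lipschitz function near $p\in\R^2$ with $\delta(p)=0$, and let $k\ge1$ be an integer. If a smooth function $h$ is $O(\delta^k)$, then each partial derivative of $h$ of order $j<k$ is $O(\delta^{k-j})$.
\end{Lemma}

\begin{proof}
Let $a$ be close to $p$, and let $\epsilon>\delta(a)$ be small. All constants below are independent of $a$ and $\epsilon$. On the disc of radius $\epsilon$ centered at $a$, we have $\delta\le C_1\epsilon$, and so $|h|\le C_2\epsilon^k$. Let $T$ be the Taylor polynomial of $h$ at $a$ of degree $k-1$. By Taylor's formula, $|T(a+\epsilon\xi)|\le C_3\epsilon^k$ for $|\xi|\le1$.

All norms on the space of polynomials of degree less than $k$ are equivalent. So the coefficients of $\xi\mapsto T(a+\epsilon\xi)$ are at most $C_4\epsilon^k$ in absolute value. This means that the derivatives of $h$ of order $j$ at $a$ are bounded by $C_5\epsilon^{k-j}$. Letting $\epsilon\to\delta(a)$ completes the proof.
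\end{proof}

\end{document}
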